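\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Cl}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\half}{\frac12}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finite conformal modules via spinors]
{Finite conformal modules over $N=2,3,4$ superconformal algebras via spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

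\begin{abstract}
We give a short proof of the theorem of Cheng and Lam that classifies the
finite irreducible conformal modules over the $N=2$, $N=3$, small $N=4$ and
big $N=4$ superconformal algebras and determines their ranks. No equations
for singular vectors are solved. Setting the translation operator equal to
$1$ turns a Verma-type module into a Clifford module, and the eigenvalues of
one Casimir operator then bound the rank of its irreducible quotient from
below. At the exceptional weights, neighbouring bounds add up to the rank of
the Verma-type module, which forces them to be attained.
\vspace{.3cm}

\noindent{\bf Mathematics Subject Classifications (2020)}: 17B65, 17B68, 17B10
\vspace{.3cm}

\noindent{\bf Key words}: Conformal modules, superconformal algebras,
Clifford algebras
\end{abstract}

\maketitle

\section{Introduction}

A superconformal algebra extends the Virasoro algebra by finitely many
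mutually local fields. The operator product expansions of these fields are
recorded in a conformal superalgebra \cite{K}, and the simplest
representations of the latter are the \emph{finite} ones, those finitely
generated over the polynomials in the translation operator $\pa$. Cheng and
Kac \cite{CK1} reduced the study of such modules to that of modules over the
annihilation subalgebra, and found the irreducible ones for the Virasoro,
Neveu--Schwarz and current algebras.

Cheng and Lam \cite{CL} treated the $N=2$, the $N=3$ and the two $N=4$
algebras. Their main result \cite[Theorems 4.1, 5.1, 6.1, 7.1]{CL} lists the
finite irreducible modules and gives the rank of each over $\C[\pa]$. The
difficulty lies in the ranks. They are found there by computing all singular
vectors of the Verma-type modules, then generators of the submodules that
these vectors generate, and finally checking that the quotients are
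irreducible. Several small weights need separate calculations.

The classification was later extended to the series $W$ and $S$ in
\cite{BKLR}, to the series $K$ in \cite{BKL}, and to $K_4'$ in \cite{BC}.
These papers also classify singular vectors. The degenerate modules are
obtained from de Rham or contact complexes, and for $K'_4$ their sizes are
found by spectral sequences \cite{B}. For the related theory of cuspidal
modules see \cite{CaL,HL,MMZ}. In particular, Hu and L\"u \cite{HL} derive a
simplicity criterion for tensor modules over the contact algebras with
$N\ge4$ from Casimir and Pfaffian elements, and treat the exceptional cases
by contact complexes.

Our purpose is to prove the whole Cheng--Lam theorem without classifying
singular vectors and without computing the homology of a complex. We use two
inequalities. Let $L$ be the irreducible module with lowest component $U$ of
conformal weight $\Delta$. The first inequality is
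\[
\rk L\ \ge\ \dim S\cdot\dim\,(\Delta-\Omega)(T\otimes U),
\]
where $S$ and $T$ are spaces of spinors and $\Omega$ is the split Casimir
operator. The second is the elementary fact that the ranks of successive
subquotients of a module add up to at most the rank of the module. The
Clebsch--Gordan rule supplies enough subquotients for the two inequalities to
meet at the exceptional weights. A small weight is handled together with its
larger neighbour. What remains is one irreducibility argument for $N=4$.

Several ingredients are borrowed. The proof of Theorem~\ref{class} is the
filtration argument of \cite{CK1}, applied as in \cite[Section 3]{CL}, and
the restriction argument of Proposition~\ref{biggeneric} is that of
\cite[Proposition 7.1]{CL}. Both are given in full. That the exceptional
weights come in chains is known from the complexes mentioned above. The
operator $\Delta-\Omega$ is a form of the matrix part of Larsson's formula
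for the action on tensor fields (\cite{L}, see \cite[Section 3]{HL}). Setting
$\pa=1$ amounts to taking Whittaker coinvariants \cite{Ko,BG}, our action
$\tau$ imitates the decoupling of free fermions \cite{GS}, and Casimir
operators on a tensor product with spinors are familiar from \cite{P}. The
proofs below use only the Poincar\'e--Birkhoff--Witt theorem and textbook
facts on $sl_2$, matrix algebras and Clifford algebras.

Section~\ref{prelim} fixes the notation. In Section~\ref{verma} we
parametrize the irreducible modules and prove the two inequalities.
Sections~\ref{N2}--\ref{N4big} apply them to the four algebras in turn.

The ground field is $\C$. Modules over superalgebras are $\Z_2$-graded and
are considered up to a change of parity.

\section{Preliminaries}\label{prelim}

\subsection{Annihilation Subalgebras}
We use the realizations of \cite{CK2,CL}. The Lie superalgebra $K(1,N)_+$ is
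the space of polynomials in an even variable $t$ and odd variables
$\xi_1,\dots,\xi_N$, with bracket
\[
[f,g]=(2-\mathcal E)f\,\frac{\pa g}{\pa t}-\frac{\pa f}{\pa t}\,(2-\mathcal E)g
+(-1)^{|f|}\sum_{i}\frac{\pa f}{\pa\xi_i}\frac{\pa g}{\pa\xi_i},
\qquad \mathcal E=\sum_i\xi_i\frac{\pa}{\pa\xi_i}.
\]
It is graded by $\deg t^k\xi_I=k+\half|I|-1$. Put $\pa=-\half$,
$L_0=-\frac t2$ and $\xi_{ij}=\xi_i\xi_j$. We write $\ga_i$ for $\xi_i$
regarded as an element of the enveloping algebra. Then
\begin{equation}\label{rel}
\begin{aligned}
&[L_0,x]=-(\deg x)\,x, &&[\pa,x]=-\pa x/\pa t,\\
&[\ga_i,\ga_j]=2\delta_{ij}\pa,\qquad
&&[\xi_{ij},\ga_k]=\delta_{ik}\ga_j-\delta_{jk}\ga_i.
\end{aligned}
\end{equation}
The $\xi_{ij}$ span $so_N$. We give it the invariant form
$(X|Y)=\half\tr XY$, the trace being taken on the span of the $\ga_i$.

For $N=4$ let $\xi_I^*$ be the signed monomial with
$\xi_I\xi_I^*=\xi_1\xi_2\xi_3\xi_4$. Then $so_4$ is the orthogonal sum of two
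ideals $sl_2$ and $sl_2'$, spanned by the $\xi_{ij}-\xi_{ij}^*$ and by the
$\xi_{ij}+\xi_{ij}^*$, respectively. The graded subalgebra $SK(1,4)_+$ of
$K(1,4)_+$ is spanned by
\[
f+f''\xi_1\xi_2\xi_3\xi_4,\qquad f\xi_i-f'\xi_i^*,\qquad
f(\xi_{ij}-\xi_{ij}^*),\qquad f\in\C[t].
\]
Its components of degree at least $-\half$ all have dimension $4$.

From now on $\g$ is one of $K(1,2)_+$, $K(1,3)_+$, $SK(1,4)_+$, $K(1,4)_+$.
These are the annihilation subalgebras of the $N=2$, $N=3$, small $N=4$ and
big $N=4$ algebras. In each case
\[
\g_{-1}=\C\pa,\quad \g_{-\half}=\bigoplus_i\C\ga_i,\quad
\g_0=\C L_0\oplus\rr,\quad [\pa,\g_{j+1}]=\g_j\ \ (j\ge-1),
\]
where $\rr=sl_2$ for $SK(1,4)_+$ and $\rr=so_N$ otherwise.

\subsection{Conformal Modules}
A $\g$-module is \emph{finite} if it is finitely generated over $\C[\pa]$
and each vector is killed by $\g_j$ for all large $j$. Its \emph{rank} is its
rank over $\C[\pa]$. As in \cite{CL}, the theorems are stated for finite
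$\g$-modules.

They translate into the conformal language as follows. A module over the
conformal superalgebra is the same as a module over the extended annihilation
algebra in which each vector is killed by $\g_j$ for large $j$ \cite{CK1}.
Here that algebra is the direct sum of $\g$ and a central line, which acts by
a scalar on an irreducible module. So the translation adds one parameter
$\alpha\in\C$ and does not change ranks.

\subsection{Spinors}\label{spinors}
Let $A$ be the enveloping algebra of $\g_{-1}\oplus\g_{-\half}$. For
$j\in\half\Z_+$ let $A_j$ be the span of the products of $2j$ of the $\ga_i$.
It has the basis $\pa^k\ga_I$ with $k+\half|I|=j$. The quotient
$\Cl=A/(\pa-1)A$ is the Clifford algebra on $N$ generators. Define an
$so_N$-equivariant map
\[
\sigma:so_N\to A_1,\qquad \sigma(\xi_{ij})=-\tfrac12\ga_i\ga_j\quad(i\ne j).
\]
Followed by the projection to $\Cl$, it is the usual spin homomorphism, also
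denoted by $\sigma$. In $\Cl$ it satisfies $[\sigma(X),\ga_i]=[X,\ga_i]$.

For a $\g$-module $Q$ put $\ov Q=Q/(\pa-1)Q$. Both $\Cl$ and $\rr$ act on
$\ov Q$, and
\[
\tau(X)=X-\sigma(X),\qquad X\in\rr,
\]
is a second action of $\rr$, which commutes with $\Cl$. If $L_0$ is
diagonalizable on $Q$, then $\pa-1$ is injective, since $\pa$ raises
eigenvalues by $1$. Hence $Q\mapsto\ov Q$ is exact on such modules. If
moreover $Q$ is free over $\C[\pa]$, then $\dim\ov Q=\rk Q$ and each
$L_0$-eigenspace of $Q$ embeds in $\ov Q$.

Let $\C_\La$ be the one-dimensional $so_2$-module on which
$J=\sqrt{-1}\,\xi_{12}$ acts as $\La$. For $n\in\Z$ let $V_n$ be the
irreducible $sl_2$-module of \emph{dimension} $|n|$, with $V_0=0$. Allowing
negative $n$ will let us treat two series of weights at once. For $n\neq0$,
\[
V_2\otimes V_n=V_{n+1}\oplus V_{n-1}.
\]
We write $V_{m,n}$ for the $sl_2\oplus sl_2'$-module $V_m\boxtimes V_n$.

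Let $S$ be the sum of the irreducible ungraded $\Cl$-modules, one from each
isomorphism class. It is an $\rr$-module through $\sigma$. For $N=2,4$ we have
$\Cl=\End S=S\otimes S^*$. For $N=3$ we have $S=S_1\oplus S_2$ and
$\Cl=\End S_1\oplus\End S_2$, with $S_1\cong S_2\cong V_2$ over $\rr$. For
$N=4$ we have $S=S_+\oplus S_-$ with $\dim S_\pm=2$. The even part of $\Cl$
is then $\End S_+\oplus\End S_-$, and
\[
\sigma(sl_2)=sl(S_+),\qquad \sigma(sl_2')=sl(S_-).
\]
Define an $\rr$-module $T$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\g&\g_{-\half}&S&T\\ \hline
K(1,2)_+&\C_1\oplus\C_{-1}&\C_{\half}\oplus\C_{-\half}&\C_{\half}\oplus\C_{-\half}\\
K(1,3)_+&V_3&2V_2&V_2\\
SK(1,4)_+&2V_2&V_2\oplus2V_1&V_2\\
K(1,4)_+&V_{2,2}&V_{2,1}\oplus V_{1,2}&V_{2,1}\oplus V_{1,2}
\end{array}
\]
In each case there is a surjection
\[
p:\Cl\to S\otimes T
\]
that carries left multiplication to the action of $\Cl$ on $S$, and carries
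$a\mapsto-a\sigma(X)$ to the action of $X\in\rr$ on $T$. For $K(1,N)_+$ it is
the bijection just described. For $SK(1,4)_+$ it is the restriction map
$\End S\to\Hom(S_+,S)$, whose kernel is
\[
\Cl_-=\{a\in\Cl\mid aS_+=0\}=\Cl\,\sigma(sl_2').
\]

\subsection{The Casimir Operator}
Let $\{X_k\}$ be an orthonormal basis of $\rr$ and put
$\Omega=\sum_kX_k\otimes X_k$. For $N=2$ we have $\Omega=J\otimes J$. For
$N=3,4$ each simple ideal of $\rr$, with standard basis $H,E,F$, contributes
$(H\otimes H+2E\otimes F+2F\otimes E)/c$ to $\Omega$, where $c=(H|H)$. The
table gives $c=4$ for $N=3$ and $c=2$ for $N=4$. This operator acts
\begin{equation}\label{eig}
\text{on }V_{n\pm1}\subset V_2\otimes V_n\text{ as the scalar }
\frac{\pm n-1}{c}\qquad(n\ne0).
\end{equation}
Indeed, for $n>0$ one evaluates it on the highest weight vector and uses that
its trace is zero, and the statement is unchanged under $n\mapsto-n$.

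\section{Finite Verma-type Modules and their Ranks}\label{verma}

Let $U$ be a finite-dimensional irreducible $\rr$-module and $\Delta\in\C$.
Let $L_0$ act on $U$ as $\Delta$ and $\g_{>0}$ as zero, and induce to $\g$:
\[
M=M(\Delta,U)=A\otimes U,\qquad \rk M=2^N\dim U.
\]
The \emph{level} $M_j=A_j\otimes U$ is the $L_0$-eigenspace of eigenvalue
$\Delta+j$. Every submodule is the sum of its levels, and it is proper exactly
when its level $0$ vanishes. So there is a unique maximal submodule $R$, and
$R_0=0$. Put $L(\Delta,U)=M/R$. For $\Delta=0$ and trivial $U$ this is the
trivial module.

\begin{thm}\label{class}
Every finite irreducible $\g$-module is isomorphic to exactly one
$L(\Delta,U)$. It is free over $\C[\pa]$ unless it is trivial. Its even and
odd parts have the same rank.
\end{thm}

\begin{proof}
The module $L(\Delta,U)$ is finite, and its lowest $L_0$-eigenspace determines
$\Delta$ and $U$. Let $Q$ be finite, irreducible and non-trivial. For integers
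$k\ge-1$ let $Q^k$ be the subspace killed by $\g_{>k}$. These subspaces are
$\g_{\ge0}$-stable and exhaust $Q$. Since $\pa=\ga_1^2$, the space $Q^{-1}$
consists of $\g$-invariants and is zero. From $x\pa v=\pa xv+[x,\pa]v$ and
$[\pa,\g_{j+1}]=\g_j$ we see that $\pa$ induces injections
\[
Q^k/Q^{k-1}\to Q^{k+1}/Q^k,\qquad k\ge0.
\]
Hence $Q$ is torsion-free, and so free. For the least $k$ with $Q^k\neq0$ the
same injections show that $\C[\pa]\otimes Q^k$ embeds in $Q$. Thus $Q^k$ is
finite-dimensional. Take an eigenvalue $\Delta$ of $L_0$ on $Q^k$ with least
real part. Its eigenspace is killed by $\g_{>0}$ and contains an irreducible
$\rr$-module $U$. Then $Q$ is a quotient of $M(\Delta,U)$.

Finally, the odd operator $\ga_1$ is $\C[\pa]$-linear with square $\pa$, so it
becomes invertible over $\C(\pa)$. This proves the last claim.
\end{proof}

To find the rank of $L(\Delta,U)$ we study the maps $M_j\to M_0$ given by
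single elements of $\g_j$. By the Jacobi identity, the rule
$x\cdot\ga_i=[x,\ga_i]$ makes $K(1,N)_+$ a right $A$-module, and $\g$ is a
submodule. For $x$ of degree $j-1$ and $a\in A_j$ define a scalar
$\langle x,a\rangle$ by
\[
x\cdot a=\langle x,a\rangle\,\pa .
\]
Then $\langle x\cdot a,b\rangle=\langle x,ab\rangle$. For $X,Y\in so_N$,
\eqref{rel} gives
\begin{equation}\label{dual}
\langle L_0,\pa\rangle=1,\quad
\langle L_0,\sigma(Y)\rangle=\langle X,\pa\rangle=0,\quad
\langle X,\sigma(Y)\rangle=(X|Y).
\end{equation}
For example, $\xi_{12}\cdot\ga_1\ga_2=[\ga_2,\ga_2]=2\pa$, so
$\langle\xi_{12},\sigma(\xi_{12})\rangle=-1=(\xi_{12}|\xi_{12})$.

\begin{lem}\label{pairing}
Let $a\in A_j$ have image $\ov a$ in $\Cl$. Then
$\langle\g_{j-1},a\rangle=0$ if and only if $p(\ov a)=0$.
\end{lem}

\begin{proof}
Let $\g=K(1,N)_+$. If $[x,\ga_i]=0$ for all $i$, then $[x,\pa]=0$, so $x$ does
not involve $t$. Then $[x,\ga_i]=\pm\pa x/\pa\xi_i$, so $x\in\g_{-1}$. By
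induction on $j$, every non-zero $x\in\g_{j-1}$ pairs non-trivially with
$A_j$. As $\dim\g_{j-1}=\dim A_j$, the pairing is perfect. Both conditions
therefore say that $a=0$.

Let $\g=SK(1,4)_+$, and let $\mathcal I_j\subset A_j$ be the orthogonal of
$\g_{j-1}$. Neither condition changes when $a$ is replaced by $\pa a$, so we
may take $j$ large. Then $A_j$ maps bijectively onto the even or the odd half
of $\Cl$, and $\dim\mathcal I_j=8-4=4$ by the first paragraph. The sum
$\bigoplus_j\mathcal I_j$ is a left ideal, and it contains $\sigma(sl_2')$ by
\eqref{dual}. So the image of $\mathcal I_j$ contains the corresponding half
of $\Cl_-$. This half also has dimension $4$, and the two are equal.
\end{proof}

Since $\ov M=\Cl\otimes U$, we can define
\begin{gather*}
W=W(\Delta,U)=(\Delta-\Omega)(T\otimes U),\\
\varphi=\bigl(1\otimes(\Delta-\Omega)\bigr)\circ(p\otimes1):\
\ov M\longrightarrow S\otimes W.
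\end{gather*}
The map $\varphi$ is onto and $\Cl$-linear. On $\ov M$ we have
\begin{equation}\label{tau}
\tau(X)(a\otimes u)=-a\sigma(X)\otimes u+a\otimes Xu.
\end{equation}
So $\varphi$ carries $\tau$ to the action of $\rr$ on $W$. It therefore
carries the original action $\sigma+\tau$ to the tensor product action on
$S\otimes W$.

\begin{prop}\label{key}
For $m\in M_j$ we have $\g_jm=0$ if and only if $\varphi(\ov m)=0$.
\end{prop}

\begin{proof}
Let $x\in\g_j$. It kills $M_{j-\half}$, so $x\ga_im'=[x,\ga_i]m'$ for
$m'\in M_{j-\half}$. By induction $x(a\otimes u)=(x\cdot a)u$ for $a\in A_j$.
By \eqref{dual}, every $z\in\g_0$ equals
$\langle z,\pa\rangle L_0+\sum_k\langle z,\sigma(X_k)\rangle X_k$. Taking
$z=x\cdot a$, we get
\[
x(a\otimes u)=\Delta\langle x,a\pa\rangle u+\sum_k\langle x,a\sigma(X_k)\rangle X_ku.
\]
Thus $xm$ is obtained by pairing $x$ with the first tensor factor of $Pm$,
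where
\[
P(a\otimes u)=\Delta\,a\pa\otimes u+\sum_ka\sigma(X_k)\otimes X_ku.
\]
By Lemma~\ref{pairing}, $\g_jm=0$ if and only if $(p\otimes1)(\ov{Pm})=0$.
Since $p$ turns right multiplication by $\sigma(X_k)$ into the action of
$-X_k$ on $T$, we have $(p\otimes1)(\ov{Pm})=\varphi(\ov m)$.
\end{proof}

Call a subspace of $M$ \emph{singular} if $\g_{>0}$ kills it.

\begin{cor}\label{lower}
\leavevmode
\begin{itemize}
\item[i.] The map $\varphi$ vanishes on $\ov R$. Hence $\ov{L(\Delta,U)}$ maps
onto $S\otimes W$, and $\rk L(\Delta,U)\ge\dim S\cdot\dim W$.
\item[ii.] An irreducible $\rr$-submodule of $M_{\half}$ whose isomorphism
type does not occur in $S\otimes W$ is singular.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from $\g_jR_j\subset R_0=0$. A submodule as in (ii) is killed
by $\varphi$, hence by $\g_{\half}$, and $\g_{>\half}$ kills all of
$M_{\half}$.
\end{proof}

The second inequality goes in the opposite direction.

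\begin{lem}\label{upper}
Let $U_1,\dots,U_s$ be singular irreducible $\g_0$-submodules of $M$ whose sum
is direct, and let $L_0$ act on $U_i$ as $\Delta_i$. Then
\[
\sum_i\rk L(\Delta_i,U_i)\le2^N\dim U.
\]
\end{lem}

\begin{proof}
Number the $U_i$ so that their levels do not increase. Consider the submodules
$Q_i=A(U_1+\dots+U_i)$, with $Q_0=0$. At the level of $U_i$, the module
$Q_{i-1}$ is the sum of those $U_k$ with $k<i$ that lie at this level. So it
does not contain $U_i$. Thus $Q_i/Q_{i-1}$ is a non-zero quotient of
$M(\Delta_i,U_i)$, and it maps onto $L(\Delta_i,U_i)$. Now add the ranks.
\end{proof}

\section{Modules over the $N=2$ conformal superalgebra}\label{N2}

Let $\g=K(1,2)_+$. Here $U=\C_\La$ with $\La\in\C$, and $\Delta-\Omega$ acts
on the summand $\C_{\La\pm\half}$ of $T\otimes U$ as $\Delta\mp\frac\La2$.

\begin{thm}
The finite irreducible $K(1,2)_+$-modules are, without repetition, the
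$L(\Delta,\C_\La)$ with $\Delta,\La\in\C$. The rank is
\begin{itemize}
\item[i.] $4$, if neither of $2\Delta\pm\La$ is zero,
\item[ii.] $2$, if exactly one of them is zero,
\item[iii.] $0$, if $\Delta=\La=0$.
\end{itemize}
The even and odd parts have equal rank.
\end{thm}

\begin{proof}
By Theorem~\ref{class} only the three values need proof. Part (i) follows from
Corollary~\ref{lower}(i), and in (iii) the module is trivial. In (ii) the
automorphism $\xi_2\mapsto-\xi_2$ lets us assume $2\Delta=\La$.

For any $\La\in\C$ put $\ell_\La=\rk L(\frac\La2,\C_\La)$. For this weight
$W\subset\C_{\La-\half}$, with equality if $\La\ne0$. So $\ell_\La\ge2$ for
$\La\ne0$. The submodule $\C_{\La+1}$ of $M_\half$ does not occur in
$S\otimes W$ and is therefore singular. Lemma~\ref{upper}, applied to it and
to $M_0$, gives $\ell_\La+\ell_{\La+1}\le4$ for all $\La$. At least one of
$\La\pm1$ is non-zero, so $\ell_\La\le2$.
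\end{proof}

\section{Modules over the $N=3$ conformal superalgebra}\label{N3}

Let $\g=K(1,3)_+$ and let $U=V_{\La+1}$ have highest weight $\La\in\Z_+$. If
$4\Delta+1\ne\pm(\La+1)$, then $W=T\otimes U$ by \eqref{eig}, and
Corollary~\ref{lower}(i) shows that $L(\Delta,U)$ has the full rank $8\La+8$.
Otherwise $n=4\Delta+1$ is a non-zero integer and $U=V_n$.

\begin{prop}
For $n\ne0$ the rank $\ell_n$ of $L(\frac{n-1}4,V_n)$ is $4|n-1|$.
\end{prop}

\begin{proof}
By \eqref{eig} we have $W=V_{n-1}$, so $\ell_n\ge4|n-1|$. Suppose that $n\ge1$
or $n\le-3$. Then $M_\half=V_3\otimes V_n$ contains $V_{n+2}\neq0$, while only
$V_n$ and $V_{n-2}$ can occur in $S\otimes W$. So $V_{n+2}$ is singular, of
$L_0$-weight $\frac{n+1}4$. By Lemma~\ref{upper},
\[
8|n|\ \ge\ \ell_n+\ell_{n+2}\ \ge\ 4|n-1|+4|n+1|\ =\ 8|n|.
\]
Hence both lower bounds are attained. Every non-zero integer is $n$ or $n+2$
for such an $n$.
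\end{proof}

Taking $n=\pm(\La+1)$ and using Theorem~\ref{class}, we obtain the following.

\begin{thm}
The finite irreducible $K(1,3)_+$-modules are, without repetition, the
$L(\Delta,V_{\La+1})$ with $\Delta\in\C$ and $\La\in\Z_+$. The rank is
\begin{itemize}
\item[i.] $4\La$, if $4\Delta-\La=0$,
\item[ii.] $4\La+8$, if $4\Delta+\La+2=0$,
\item[iii.] $8\La+8$ otherwise.
\end{itemize}
The even and odd parts have equal rank.
\end{thm}

For $\La=0$ the values in (ii) and (iii) agree, and \cite{CL} lists that
weight under (iii).

\section{Modules over the ``small'' $N=4$ conformal superalgebra}\label{N4small}

Let $\g=SK(1,4)_+$ and $U=V_{\La+1}$. We begin with the weights satisfying
$2\Delta+1=\pm(\La+1)$. For these $n=2\Delta+1$ is a non-zero integer and
$U=V_n$.

\begin{prop}\label{smallspecial}
For $n\neq0$ the rank $\ell_n$ of $L(\frac{n-1}2,V_n)$ is $4|n-1|$.
\end{prop}

\begin{proof}
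By \eqref{eig} we have $W=V_{n-1}$, so $\ell_n\ge4|n-1|$. Only $V_n$,
$V_{n-1}$ and $V_{n-2}$ can occur in $S\otimes W$. So by
Corollary~\ref{lower}(ii) the first summand of
\[
M_\half=2V_{n+1}\oplus2V_{n-1}
\]
is singular.

Suppose that $n\ge1$ or $n\le-3$. The singular summand defines a homomorphism
\[
\psi:M(\tfrac n2,V_{n+1})^{\oplus2}\to M.
\]
The subspace $\sigma(\rr)\otimes U\cong V_3\otimes V_n$ of $M_1$ contains a
copy of $V_{n+2}\neq0$. We have $M_1=\g_{-\half}M_\half$, and $V_{n+2}$ does
not occur in $V_2\otimes V_{n-1}$. So this copy is the image under $\psi$ of a
copy of $V_{n+2}$ at level $\half$. The latter is singular by the first
paragraph applied to $n+1$, and hence so is its image. Lemma~\ref{upper} now
gives
\[
16|n|\ \ge\ \ell_n+2\ell_{n+1}+\ell_{n+2}\ \ge\ 4|n-1|+8|n|+4|n+1|\ =\ 16|n|.
\]
All three lower bounds are attained, and this covers every non-zero index.
\end{proof}

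At the other weights Corollary~\ref{lower} accounts for only half of the rank
of $M$. We get the rest by applying it once more, to a subquotient of $R$.

\begin{prop}\label{smallgeneric}
If $2\Delta+1\ne\pm(\La+1)$, then $M(\Delta,V_{\La+1})$ is irreducible.
\end{prop}

\begin{proof}
Put $n=\La+1$ and suppose that $R\ne0$. By \eqref{eig}, $\Delta-\Omega$ is
invertible, so
\[
0\ne\ov R\subset\ker\varphi=\Cl_-\otimes U.
\]
No non-zero element of $A_\half$ maps into $\Cl_-$, by Lemma~\ref{pairing} and
$\langle\ga_i,\ga_j\rangle=2\delta_{ij}$. Hence $R_\half=0$.

Since $\Cl_-\sigma(\rr)=0$, formula \eqref{tau} shows that $\tau$ acts on
$\Cl_-\otimes U$ through the irreducible factor $U$ alone. As $\ov R$ is stable
under $\tau$ and $\Cl$, it equals $B\otimes U$ for a non-zero left ideal
$B\subset\Cl_-$ of $\End S$. Such an ideal contains $S\otimes\mu$ for some
non-zero $\mu\in S^*$ vanishing on $S_+$. Choose $0\ne s\in S_-$ with
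$\mu(s)=0$. Then $s\otimes\mu$ lies in $sl(S_-)$, so it equals $\sigma(Y)$ for
a non-zero $Y\in sl_2'$.

The subspace $U'=\sigma(Y)\otimes U$ of $M_1$ is an $\rr$-submodule isomorphic
to $U$, because $[\rr,Y]=0$. Its image in $\ov{M/R}$ is zero. The module $M/R$
is non-trivial, since $(\Delta,\La)\neq(0,0)$, and is therefore free. It
follows that $U'\subset R$. As $R_0=R_\half=0$, the subspace $U'$ is singular.

So $L(\Delta+1,U)$ is a subquotient of $R$. By Corollary~\ref{lower}(i),
$S\otimes W(\Delta+1,U)$ is a subquotient of $\ov R$ for the action $\tau$.
Under $\tau$ the space $\ov R$ is a sum of copies of $V_n$, whereas
$W(\Delta+1,U)\subset V_{n+1}\oplus V_{n-1}$. Therefore $W(\Delta+1,U)=0$,
that is, $\Omega$ acts on $T\otimes U$ as the scalar $\Delta+1$. By
\eqref{eig} this forces $n=1$ and $\Delta=-1$, which the hypothesis excludes.
\end{proof}

Together with Theorem~\ref{class}, the two propositions give the following.

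\begin{thm}
The finite irreducible $SK(1,4)_+$-modules are, without repetition, the
$L(\Delta,V_{\La+1})$ with $\Delta\in\C$ and $\La\in\Z_+$. The rank is
\begin{itemize}
\item[i.] $4\La$, if $2\Delta-\La=0$,
\item[ii.] $4\La+8$, if $2\Delta+\La+2=0$,
\item[iii.] $16\La+16$ otherwise.
\end{itemize}
The even and odd parts have equal rank.
\end{thm}

\section{Modules over the ``big'' $N=4$ conformal superalgebra}\label{N4big}

Let $\g=K(1,4)_+$ and $U=V_{\La+1,\La'+1}$ with $\La,\La'\in\Z_+$.

\begin{prop}\label{biggeneric}
If $M(\Delta,U)$ is reducible, then $\La=\La'$ and $2\Delta+1=\pm(\La+1)$.
\end{prop}

\begin{proof}
Over $SK(1,4)_+$ the module $M=A\otimes U$ is a direct sum of copies of the
module $M(\Delta,V_{\La+1})$ of Section~\ref{N4small}. If $R\ne0$, its
projection to some copy is non-zero. This projection is a proper submodule,
because $R_0=0$. By Proposition~\ref{smallgeneric}, $2\Delta+1=\pm(\La+1)$.
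The automorphism $\xi_4\mapsto-\xi_4$ of $\g$ fixes $L_0$ and exchanges $sl_2$
with $sl_2'$, so also $2\Delta+1=\pm(\La'+1)$. Hence $\La=\La'$.
\end{proof}

\begin{prop}
For $n\ne0$ the rank $\ell_n$ of $L(\frac{n-1}2,V_{n,n})$ is $8n(n-1)$.
\end{prop}

\begin{proof}
On each summand of $T$ only one simple ideal of $\rr$ acts. So \eqref{eig}
gives $W=V_{n-1,n}\oplus V_{n,n-1}$, and $\ell_n\ge8n(n-1)$. Every constituent
of $S\otimes W$ has $V_n$, $V_{n-1}$ or $V_{n-2}$ as one of its two factors.
Hence for $n\ne0,-1$ the non-zero submodule $V_{n+1,n+1}$ of
$M_\half=V_{2,2}\otimes V_{n,n}$ is singular. By Lemma~\ref{upper},
\[
16n^2\ \ge\ \ell_n+\ell_{n+1}\ \ge\ 8n(n-1)+8(n+1)n\ =\ 16n^2.
\]
Both lower bounds are attained, and this covers every non-zero index.
\end{proof}

With Theorem~\ref{class} this settles the last case.

\begin{thm}
The finite irreducible $K(1,4)_+$-modules are, without repetition, the
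$L(\Delta,V_{\La+1,\La'+1})$ with $\Delta\in\C$ and $\La,\La'\in\Z_+$. The
rank is
\begin{itemize}
\item[i.] $8\La(\La+1)$, if $\La=\La'$ and $2\Delta-\La=0$,
\item[ii.] $8(\La+1)(\La+2)$, if $\La=\La'$ and $2\Delta+\La+2=0$,
\item[iii.] $16(\La+1)(\La'+1)$ otherwise.
\end{itemize}
The even and odd parts have equal rank.
\end{thm}

\begin{rem}
The proof does not produce the full lists of singular vectors computed in
\cite{CL}, but it does identify the maximal submodule. For all four algebras
we found that the bound of Corollary~\ref{lower}(i) is attained whenever $M$
is reducible. In that case $\ov{L(\Delta,U)}\cong S\otimes W$. Since
$L(\Delta,U)$ is free or trivial,
\[
R_j=\{m\in M_j\mid\varphi(\ov m)=0\}=\{m\in M_j\mid\g_jm=0\},\qquad j>0.
\]
\end{rem}

\begin{rem}
This section concerns the conformal superalgebra $K_4$. The annihilation
algebra of its derived algebra $K_4'$ is a one-dimensional central extension
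of $K(1,4)_+$. The additional modules on which the centre acts non-trivially
are treated in \cite{BC,B}.
\end{rem}

\end{document}
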